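\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amssymb,amsthm,slashed,cite}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cell}{\mathcal C}

\title{Unit-weight generator for hard exclusive leptoproduction\\
with guaranteed efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An algorithm is given which generates unit-weight events of single photon or meson
leptoproduction exactly according to the lowest-order QED cross section. It keeps the lepton
mass, the polarisations and the DVCS--Bethe-Heitler interference, accepts any Lipschitz
continuous hadronic amplitude, and needs no cut around the Bethe-Heitler peaks. The azimuthal
angle is generated without rejection. An event costs on average at most $1+\varepsilon$
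evaluations of the hadronic model, with a table of $O(\varepsilon^{-3})$ cells. Apart from
borderline choices of cuts, this bound is uniform in the lepton mass $m$. Samplers built from
boxes or product densities in the usual variables are shown to need at least of order
$m^{-2}/\ln^4(1/m)$ cells or terms to keep a fixed efficiency. Nucleon dissociation is covered
with one more table dimension. The results are analytic; no program or numerical test is reported.
\end{abstract}

\section{Introduction}

The HEPGEN generator \cite{hepgen} simulates single photon production, through Deeply Virtual
Compton Scattering (DVCS) and the Bethe-Heitler (BH) process, and the production of mesons.
The nucleon either stays intact or dissociates. The events are weighted.
The more recent EpIC generator \cite{epic} handles general GPD models and polarised targets.
It obtains unit weights from FOAM \cite{foam}, which approximates the cross section by a
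constant on each of a set of boxes. In such adaptive methods the largest weight is estimated
from a finite sample, so there is no guarantee that it has been found \cite{primer}.
The BH peaks are a particular obstacle. The DVCS study for the Electron-Ion Collider (EIC)
\cite{eic}, made with EpIC, leaves out the azimuthal range $|\phi|<0.03$ in order to avoid them.

The algorithm of this note has the following properties, all of which are proved below:\\
\hspace*{5mm}(a) the events have unit weight and exactly the required distribution, peaks included,\\
\hspace*{5mm}(b) $\phi$ is integrated and generated exactly from seven points (eight for a polarised target),\\
\hspace*{5mm}(c) the efficiency can be brought arbitrarily close to one, uniformly in the lepton mass,\\
\hspace*{5mm}(d) no FOAM- or VEGAS-type sampler in the usual variables has property (c).

Several ingredients are known. The azimuthal integration of the massive BH term goes back to
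Ref.~\cite{motsai}, and lepton mass effects were studied in Ref.~\cite{barbaro}. Mapping of
collinear peaks is standard in multichannel sampling \cite{kleiss} and in generators for
radiative elastic scattering \cite{esepp,schmidt}. The quadrature behind (b) is a rational
Szeg\H o formula \cite{bultheel}. Its form with movable nodes, and the pointwise inequalities
which follow from it, are found in Ref.~\cite{danchenko}. Averaging over the nodes is a case of
Aleksandrov's disintegration theorem \cite{cima}. Rigorous envelopes on boxes, with acceptance
tending to one, were built in Ref.~\cite{york}; applied directly to the cross section they fall
under (d). That axis-oriented methods have difficulty with diagonal structures is well known
\cite{lepage}. To my knowledge, the reduction of the complete DVCS+BH cross section to this
quadrature, the uniform guarantee (c) and the quantitative bound (d) are new.

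\section{Description of the exclusive channels}
\label{sec:model}

A lepton of mass $m$ and laboratory energy $E$ scatters on a nucleon of mass $M$ and momentum $p$.
The lepton momenta are $k_1$ (incoming) and $k_2$ (scattered), and $q=k_1-k_2$. The variables
$\nu$, $Q^2$, $W$, $x_{Bj}$, $y$, $t$ and $t'=|t|-t_0$ have their usual meaning, and all dimensional
quantities are in units of GeV. The beam may be polarised longitudinally and the target in any
direction. The cross section, integrated over the azimuth $\psi$ of the scattered lepton around
the beam, is written as
\[
d\sigma=F\,d\nu\,dQ^2\,dt\,d\phi ,\qquad \av{F}=\frac1{2\pi}\int_{-\pi}^{\pi}F\,d\phi .
\]
Only the component of the target polarisation along the beam enters $F$.\\

{\bf (a) Single photon production.} In the $\gamma^*$--nucleon centre-of-mass frame, with the $z$
axis along $\vec q$, the momenta of the real photon and of the leptons are
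\[
q'=\omega(1,\sin\theta,0,\cos\theta),\qquad
k_i=(E_i,\,k_T\cos\phi,\,k_T\sin\phi,\,k_{iz}).
\]
Here $\omega=(W^2-M^2)/2W$ and $t=-Q^2-2\omega(q_0-|\vec q\,|\cos\theta)$. The components $E_i$ and
$k_{iz}$ depend on $\nu$ and $Q^2$ but not on $m$, while
\begin{equation}
k_T^2=\frac{Q^2E(E-\nu)-Q^4/4}{\nu^2+Q^2}-m^2 .
\label{kt}
\end{equation}
The lepton propagators are given by
\[
a_i=2k_i\cdot q'=A_i-B\cos\phi,\qquad A_i=2\omega(E_i-k_{iz}\cos\theta),\qquad
B=2\omega k_T\sin\theta ,
\]
with $a_2-a_1=Q^2+t$. Put $P_i=|\vec k_i|$ and $r_i=\sqrt{A_i^2-B^2}$. Completing the square in
$\cos\theta$ gives
\begin{equation}
r_i=\frac{2\omega k_T}{P_i}\sqrt{\zeta_i^2+m^2},\qquad
\zeta_i=\frac{P_i^2\cos\theta-E_ik_{iz}}{k_T}.
\label{zeta}
\end{equation}
For a real photon with linear polarisation vector $e$ the amplitude is
\begin{equation}
{\cal M}=\frac1t\,\bar u_2\left[\frac{\slashed e(\slashed k_2+\slashed q'+m)\slashed J}{a_2}
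-\frac{\slashed J(\slashed k_1-\slashed q'+m)\slashed e}{a_1}\right]u_1
\pm\frac1{Q^2}\,\bar u_2\slashed H u_1 ,
\label{amp}
\end{equation}
where the sign depends on the beam charge, and
\[
F=\frac{\alpha_{\rm em}^3\;\overline{|{\cal M}|^2}}{32\pi M^2(E^2-m^2)\sqrt{\nu^2+Q^2}} .
\]
The bar denotes the sum over final spins and the average with the initial density matrices.
The vector $J$ is the electromagnetic current of the nucleon, and $H$ is the Compton tensor
contracted with $e$. They form the \emph{hadronic model}, and in this frame they do not depend on
$\phi$. It is assumed that their components are Lipschitz continuous in $(\nu,Q^2,\theta)$
with known constants. This includes continuously interpolated tables of Compton form factors.
No twist expansion is made.

For $m=0$ the photon can be collinear with one of the leptons. This happens at $\phi=0$ on the
surfaces $\zeta_i=0$, called \emph{ridges} in the following. They are given by $t=t_i$, with
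\begin{equation}
t_1=-Q^2\,\frac{2M(E-\nu)}{2ME-Q^2},\qquad t_2=-Q^2\,\frac{2ME}{2M(E-\nu)+Q^2}.
\label{ridge}
\end{equation}

{\bf (b) Meson production.} Only the last term of Eq.~(\ref{amp}) is present, with $H$ the
transition current for the given meson and $\theta$ its polar angle. There are no ridges.\\

{\bf (c) Kinematic region.} Masses $0<m\le m_0$ are considered. The pair $(\nu,Q^2)$ ranges over a
closed convex polygon $D$ inside the physical region. On $D$ one has $Q^2>0$, $k_T>0$ for
$m=m_0$, and $W$ is strictly above threshold. Cuts on $\nu$, $y$, $x_{Bj}$, $Q^2$ and $W$ all give such polygons.
The region $\Omega$ consists of the physical points $(\nu,Q^2,t)$ over $D$ with $t_-\le t\le t_+$. The
limits $t_\pm(\nu,Q^2)$ are smooth, and the gradient of $t_\pm-t_i$ must not vanish where
$t_\pm=t_i$. This holds for all constant limits on $t$, since $\partial t_i/\partial\nu\ne0$. By
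Sard's theorem it also holds for almost all constant limits on $t'$. The cross section $\sigma$ in
$\Omega$ is assumed to be non-zero for every $m\in[0,m_0]$.

The region is called \emph{clear} if it meets neither ridge. It is called \emph{peaked} if
a ridge contains an interior point of $\Omega$ at which the underlying elastic lepton--nucleon
cross section is non-zero. For an unpolarised proton every region whose interior is crossed by a ridge is peaked.
The remaining cases, such as a ridge which only touches the boundary, are called \emph{borderline}.

Throughout, $c$ and $C$ denote positive constants which may change from line to line. They may depend
on $E$, $m_0$, $\Omega$ and the model, but not on $m$, on the table or on $\varepsilon$.
Put $L=1$ for a clear region and $L=1+\ln(m_0/m)$ otherwise.

\section{Dissociation of the nucleon}
\label{sec:diss}

Let the recoiling system have a mass $M_X$ in a closed interval above $M$, such that the
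reaction stays above threshold on all of $D$. For photon production the formulae of
Sec.~\ref{sec:model} then hold with $\omega=(W^2-M_X^2)/2W$. In the numerators of Eq.~(\ref{ridge}),
$M_X^2-M^2$ is added to $2M(E-\nu)$ and subtracted from $2ME$.

The model now consists of the products $JJ^*$, $JH^*$ and $HH^*$, summed over the states of mass $M_X$.
They are assumed to be Lipschitz continuous in $(\nu,Q^2,\theta,M_X)$. In the definition of a peaked
region the inelastic cross section replaces the elastic one. The factorisation ansatz of
Ref.~\cite{hepgen} is not needed by the algorithm. The fragmentation of the recoiling
system is left to the model and is not included in the costs quoted below.

\section{The generator and its output}
\label{sec:out}

The algorithm is stated for exclusive photon production. The changes for the other channels are
given in Sec.~\ref{sec:other}.\\

{\bf Azimuthal angle.} Let $n=7$ for an unpolarised target and $n=8$ for a polarised one. Define
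\begin{equation}
\Theta(\phi)=(n-4)\phi+4\sum_{i=1,2}\arctan\left(\sqrt{\frac{A_i+B}{A_i-B}}\,\tan\frac\phi2\right),
\qquad
\Theta'(\phi)=n-4+\frac{2r_1}{a_1}+\frac{2r_2}{a_2}.
\label{theta}
\end{equation}
This function increases from $-n\pi$ to $n\pi$. For $\xi\in[0,1)$ the \emph{nodes}
$\phi_0,\dots,\phi_{n-1}$ are the solutions of $\Theta(\phi_l)=-n\pi+2\pi(l+\xi)$. They do not
depend on the model.

\begin{theorem}\label{th1}
For any $J$ and $H$, any $m>0$ and any $\xi$,
\begin{equation}
\av{F}=\sum_{l=0}^{n-1}\frac{F(\phi_l)}{\Theta'(\phi_l)} .
\label{rule}
\end{equation}
If $\xi$ is uniform and a node is chosen with probability proportional to its term in this sum,
the resulting angle has exactly the density $F/(2\pi\av F)$. Moreover,
$F(\phi)\le\av F\,\Theta'(\phi)$ for all $\phi$.
\end{theorem}

{\bf Table.} Divide $\Omega$ into the parts $\Omega_1$, where $t\ge-Q^2$, and $\Omega_2$, where
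$t\le-Q^2$. In $\Omega_i$ replace $t$ by $s={\rm arsinh}(\zeta_i/m)$. By Eq.~(\ref{zeta}),
$dt=(|\vec q\,|/P_i)\,r_i\,ds$, so that
\begin{equation}
d\sigma=w\,d\nu\,dQ^2\,ds,\qquad w=2\pi\,\frac{|\vec q\,|}{P_i}\,r_i\av F .
\label{w}
\end{equation}
Choose a step $h$. Divide the $(\nu,Q^2)$ plane into squares of side $h$. Divide the $s$ axis at all
points where either $m\sinh s$ or $\tanh s$ is an integer multiple of $h$. The cells are
the resulting boxes which meet $\Omega_i$, for $i=1,2$. Each cell $\cell$ stores an upper bound
$w_\cell$ on $w$. It is obtained from one evaluation of the model by Eq.~(\ref{wc}) below.\\

{\bf Event loop.}
\begin{enumerate}\itemsep0pt
\item Choose a cell with probability proportional to $w_\cell\,{\rm vol}(\cell)$, and a uniform point
$(\nu,Q^2,s)$ in it. If the point is not in the corresponding $\Omega_i$, start again.
\item Evaluate $J$ and $H$. Draw $\xi$, find the nodes, and compute $w$ from Eqs.~(\ref{rule}) and (\ref{w}).
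\item Accept the point with probability $w/w_\cell$. Otherwise start again.
\item Choose $\phi$ among the nodes as in Theorem~\ref{th1}.
\item Draw $\psi$ uniformly. Choose between $\psi$ and $\psi+\pi$ in proportion to the fully
differential cross section. (The choice matters only for a transversely polarised target.)
\end{enumerate}
Each trial uses at most one evaluation of the model.

\begin{theorem}\label{th2}
The events are independent, have unit weight and are distributed exactly according to the cross section in
$\Omega$, over the full range of $\phi$. For every $0<\varepsilon<1$ and $0<m\le m_0$, the step $h$ can be
chosen so that the mean number of trials per event is at most $1+\varepsilon$ and the number of cells satisfies
\[
N\le C\varepsilon^{-3}\quad\mbox{(clear or peaked region)},\qquad
N\le C(L/\varepsilon)^{3}\quad\mbox{(borderline region)}.
\]
For mesons the first bound always holds. With dissociation the exponent $3$ is replaced by $4$.
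\end{theorem}

{\bf Comparison with adaptive grids.} Let $x_1$ be one of $\nu$, $y$, $x_{Bj}$, let $x_2=Q^2$, and let
$x_3$ be $t$ or $t'$. In these variables consider a sampling density of the form
\begin{equation}
G=\sum_{l=1}^{N}g_{l1}(x_1,\phi)\,g_{l2}(x_2,\phi)\,g_{l3}(x_3,\phi),\qquad g_{lj}\ge0,
\label{G}
\end{equation}
which is positive wherever $F$ is. This form includes any generator which draws the variables independently
($N=1$), VEGAS, sums of $N$ VEGAS grids, and FOAM with $N$ rectangular cells. It is preserved by
monotonic changes of the individual variables. The quality of a sample with weights $F/G$ is measured by the effective
fraction of events,
\[
\eta=\frac{(\mbox{mean weight})^2}{\mbox{mean squared weight}}=\frac{\sigma^2}{\int F^2/G}.
\]
The efficiency of exact unweighting is the mean weight divided by the largest weight, and is at most $\eta$.

\begin{theorem}\label{th3}
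Consider exclusive photon production.\\
{\rm (i)} In a peaked region every density {\rm(\ref{G})}, however it is tuned, has
$\eta\le C\,mL^2\sqrt N$. A fixed efficiency therefore requires $N\ge c\,m^{-2}L^{-4}$.\\
{\rm (ii)} Fix $m$, and suppose that near some interior point $F$ is continuously differentiable with all
four partial derivatives non-zero. Then an envelope which is constant on each of $N$ boxes in
$(x_1,x_2,x_3,\phi)$ needs $N\ge c_m\varepsilon^{-4}$ to reach $1+\varepsilon$ trials per event, where
$c_m>0$ does not depend on $\varepsilon$.
\end{theorem}

Part (i) matters mainly for electron beams, while part (ii) applies equally to muons.

The scope of these statements is as follows. As usual, exactness refers to ideal arithmetic, including the
solution of the monotonic equation for the nodes. The constants have not been evaluated for a
specific model, so the comparison concerns scaling and not running times. Theorem~\ref{th3} does not
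apply to samplers which map the ridges. Higher-order radiative corrections, which EpIC
offers in the collinear approximation, are not included.

\section{Technical details}

\subsection{Dependence of the cross section on $\phi$}

Note first that $|t|\ge c$ on $\Omega$. Indeed, $\Delta=q-q'$ has non-negative energy in the target rest
frame. If $t=\Delta^2$ were non-negative, $q=\Delta+q'$ could not be spacelike. Compactness gives the bound.

\begin{lemma}\label{lem1}
{\rm (i)} $a_1^2a_2^2F$ is a trigonometric polynomial in $\phi$ of degree at most $n-1$.\\
{\rm (ii)} There are trigonometric polynomials $U$, $V_1$, $V_2$ of bounded degree such that
\begin{equation}
F=\frac{U}{a_1a_2}+m^2\frac{V_1}{a_1^2}+m^2\frac{V_2}{a_2^2}.
\label{UV}
\end{equation}
Their coefficients are continuous in $m\in[0,m_0]$. They are bounded and Lipschitz continuous in
$(\nu,Q^2,\theta)$, uniformly in $m$.
\end{lemma}

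\begin{proof}
(i) By the Dirac equation the bracket in Eq.~(\ref{amp}) can be replaced by
\[
\left(\frac{2k_2\cdot e}{a_2}-\frac{2k_1\cdot e}{a_1}\right)\slashed J
+\frac{\slashed e\,\slashed q'\slashed J}{a_2}+\frac{\slashed J\,\slashed q'\slashed e}{a_1}.
\]
A product of three Dirac matrices is a combination of $\gamma^\mu$ and $\gamma^\mu\gamma_5$.
Let the lepton spinors rotate with the momenta as $\phi$ varies. This preserves the beam helicity,
because $\vec p$ lies on the $z$ axis. Then $\bar u_2\gamma^\mu u_1$ and $\bar u_2\gamma^\mu\gamma_5u_1$
rotate as vectors, so their components have degree at most one in $\phi$. The same is true of $k_i\cdot e$
and $a_i$. Hence $a_1a_2{\cal M}$ has degree at most three, and its squared modulus has degree at most
six. A target spin vector along the beam is proportional to $k_1-(E/M)p$. It enters linearly and raises the
degree by at most one.

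(ii) The BH term vanishes for $e\to q'$, whatever $J$ is. In its square the photon polarisation sum can
therefore be replaced by $-g^{\mu\nu}$. All contributions to $F$ have denominators which divide $a_1a_2$,
except the squares of the two BH graphs. For a beam polarisation $\lambda$, the density matrix of the
incoming lepton is
\[
\rho=\tfrac12\left[\slashed k_1+m+\lambda\gamma_5(b_1\slashed k_1-m^2b_2\slashed p)
-\lambda m\gamma_5(b_1-b_2\slashed k_1\slashed p)\right],
\]
where $b_1=E/\sqrt{E^2-m^2}$ and $b_2=b_1/(ME)$ are bounded. In $\rho$, in the propagators and in
$\slashed k_2+m$, even explicit powers of $m$ come with an odd number of matrices $\gamma^\mu$, and odd powers
with an even number. Only even explicit powers thus survive in the traces.

It remains to examine the terms without an explicit $m$. In the square of graph $i$, the contraction
$\gamma^\mu\cdots\gamma_\mu$ leaves one of the products
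\begin{align*}
(\slashed k_1-\slashed q')\slashed k_1(\slashed k_1-\slashed q')&=a_1\slashed q'+m^2(\slashed k_1-2\slashed q'),\\
(\slashed k_2+\slashed q')\slashed k_2(\slashed k_2+\slashed q')&=a_2\slashed q'+m^2(\slashed k_2+2\slashed q'),
\end{align*}
possibly multiplied by $\gamma_5$. Every term over $a_i^2$ therefore carries a factor $a_i$ or $m^2$, which
gives Eq.~(\ref{UV}). The coefficients are linear in $JJ^*$, $JH^*$ and $HH^*$. The factors multiplying these products are
smooth functions of $(\nu,Q^2,\theta,m)$ on a compact set, since $|t|$, $Q^2$ and $k_T$ are bounded away from zero.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Put $z=e^{i\phi}$ and $\alpha_i=B/(A_i+r_i)\in[0,1)$. Then
\begin{equation}
a_i=\tfrac12(A_i+r_i)(1-\alpha_iz)(1-\alpha_i/z).
\label{fact}
\end{equation}
Define the polynomials
\[
{\cal N}=z^{n-4}(z-\alpha_1)^2(z-\alpha_2)^2,\qquad {\cal D}=(1-\alpha_1z)^2(1-\alpha_2z)^2 .
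\]
The function $(z-\alpha_i)/(1-\alpha_iz)$ has modulus one on the unit circle. Its phase vanishes at $\phi=0$ and
has the derivative $r_i/a_i$. Hence ${\cal N}/{\cal D}=e^{i\Theta}$.

By Lemma~\ref{lem1}(i), $F=z\,{\cal P}/({\cal ND})$, where $\cal P$ is a polynomial of degree at most $2n-2$.
The number $\beta=e^{i\Theta(\phi_l)}$ is the same for all nodes. The polynomial ${\cal N}-\beta{\cal D}$ has
degree $n$, so its zeros are exactly the $n$ points $e^{i\phi_l}$. Consider
\[
g=\frac{\cal P}{{\cal D}({\cal N}-\beta{\cal D})}
=\frac Fz\cdot\frac{{\cal N}/{\cal D}}{{\cal N}/{\cal D}-\beta}
=\frac Fz+\frac{\beta\,{\cal P}}{{\cal N}({\cal N}-\beta{\cal D})}.
\]
Integrate $g$ over a circle of radius slightly larger than one. By the first form, the only poles inside are
the nodes. By the second form, the residues there are $F(\phi_l)/\Theta'(\phi_l)$. In the third form, the last term has
no poles outside the circle and is $O(z^{-2})$ at infinity, so it integrates to zero. The integral of $F/z$ is
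$2\pi i\av F$. This proves Eq.~(\ref{rule}).

The values $\Theta(\phi_l)$ cover $[-n\pi,n\pi)$ once as $l$ and $\xi$ vary. For any bounded function $f$, the
mean of $f$ at the chosen node is therefore
\[
\int_0^1d\xi\sum_l\frac{f(\phi_l)F(\phi_l)}{\Theta'(\phi_l)\av F}
=\int\frac{d\Theta}{2\pi}\,\frac{fF}{\Theta'\av F}=\frac{\av{fF}}{\av F}.
\]
Finally, every angle is a node for some $\xi$, and all terms of Eq.~(\ref{rule}) are non-negative. This gives
$F\le\av F\Theta'$. \qed

\subsection{Regularity of the weight}

\begin{lemma}\label{lem2}
There is a constant $K$, independent of $m$, such that $w\le C$ and, for any two points $u,\tilde u$ of $\Omega_i$,
\[
|w(u)-w(\tilde u)|\le K\left(|\nu-\tilde\nu|+|Q^2-\tilde Q^2|+|\theta-\tilde\theta|
+|\tanh s-\tanh\tilde s|\right).
\]
\end{lemma}

\begin{proof}
Equation (\ref{fact}) gives $\av{\cos l\phi/a_i}=\alpha_i^l/r_i$ for $l\ge0$. Differentiation with respect to
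$A_i$, and partial fractions, then give
\[
\left\langle\frac{\cos l\phi}{a_i^2}\right\rangle=\frac{\alpha_i^l(A_i+lr_i)}{r_i^3},\qquad
\left\langle\frac1{a_1a_2}\right\rangle=\frac{A_1+A_2}{r_1r_2(r_1+r_2)} .
\]
Let $\mu_l=\av{\cos l\phi/(a_1a_2)}/\av{1/(a_1a_2)}$. For $l\ge1$ the function
$z^l(1-\alpha_1/z)(1-\alpha_2/z)/(a_1a_2)$ is analytic in the unit disc and vanishes at $z=0$, so its mean is zero.
Together with $\mu_{-1}=\mu_1$ this yields
\[
\mu_0=1,\qquad\mu_1=\frac{\alpha_1+\alpha_2}{1+\alpha_1\alpha_2},\qquad
\mu_l=(\alpha_1+\alpha_2)\mu_{l-1}-\alpha_1\alpha_2\mu_{l-2}.
\]
In particular, each $\mu_l$ is smooth on the closed square $0\le\alpha_1,\alpha_2\le1$.

Let $U_l$ and $V_{il}$ be the coefficients of $\cos l\phi$ in $U$ and $V_i$, and let $j$ be the index
different from $i$. Equations (\ref{UV}) and (\ref{zeta}) give
\begin{align}
r_i\av F={}&\frac{A_1+A_2}{r_j(r_1+r_2)}\sum_lU_l\mu_l
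+\frac{P_i^2\,(1-\tanh^2s)}{4\omega^2k_T^2}\sum_lV_{il}\,\alpha_i^l(A_i+lr_i)\nonumber\\
&+\frac{m^2r_i}{r_j^3}\sum_lV_{jl}\,\alpha_j^l(A_j+lr_j).
\label{explicit}
\end{align}
All denominators are bounded away from zero on $\Omega_i$, uniformly in $m$. First, $k_T\ge c$ implies
$A_1,A_2\ge c$. Second, on $\Omega_i$ one has $a_j\ge\frac12(a_1+a_2)=(k_1+k_2)\cdot q'\ge c$, because
$k_1+k_2$ is timelike with square $Q^2+4m^2$. Hence
\begin{equation}
r_j\ge\min_\phi a_j\ge c .
\label{rj}
\end{equation}
The function $\sqrt{\zeta^2+m^2}$ has Lipschitz constant one in $\zeta$ for every $m$. Therefore $r_1$, $r_2$,
$\alpha_1$ and $\alpha_2$ are uniformly Lipschitz in $(\nu,Q^2,\theta)$. The lemma follows from
Eq.~(\ref{explicit}) and Lemma~\ref{lem1}(ii).
\end{proof}

A value of $K$ is obtained from the constants of the model by applying the sum, product and quotient rules to
Eqs.~(\ref{w}) and (\ref{explicit}). No exploratory sampling is involved.

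\subsection{Proof of Theorem \ref{th2}}
\label{sec:proof2}

The step $h$ is taken smaller than a suitable constant. The quantities $\zeta_i=m\sinh s$ and $\tanh s$ have bounded ranges,
so the $s$ axis is divided into at most $C/h$ relevant intervals. Thus $N\le Ch^{-3}$.

The cells occupy a range of $s$ of length at most $CL$, since $ds=d\zeta_i/\sqrt{\zeta_i^2+m^2}$. For a clear region this uses
compactness: $\zeta_i^2+m^2\ge c$ on $\Omega_i$, and hence on the cells. It follows that $\sigma\le CL$.\\

{\bf Envelope.} By Eq.~(\ref{zeta}), $\cos\theta$ is a uniformly Lipschitz function of $(\nu,Q^2,\zeta_i)$. It therefore
varies by at most $K'h$ on $\cell\cap\Omega_i$, with $K'$ independent of $m$. Choose a point $u_\cell$ in this set.
Let $\delta_\cell$ be the length of the interval
$\{\theta\in[0,\pi]:|\cos\theta-\cos\theta(u_\cell)|\le K'h\}$, and put
\begin{equation}
w_\cell=w(u_\cell)+K(3h+\delta_\cell).
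\label{wc}
\end{equation}
Then $w_\cell\le C$. By Lemma~\ref{lem2}, $0\le w_\cell-w(u)\le2K(3h+\delta_\cell)$ on $\cell\cap\Omega_i$.
For $\theta,\tilde\theta\in[0,\pi]$, concavity of the sine gives
\[
|\cos\theta-\cos\tilde\theta|=2\sin\frac{\theta+\tilde\theta}2\,\sin\frac{|\theta-\tilde\theta|}2
\ge\frac{\sin\theta}{\pi}\,|\theta-\tilde\theta| .
\]
Hence $\delta_\cell\le4\pi K'h/\sin\theta(u)$ for every $u\in\cell\cap\Omega_i$, and
\begin{equation}
0\le w_\cell-w(u)\le Ch/\sin\theta(u).
\label{gap}
\end{equation}

{\bf Exactness.} Steps 1--3 are rejection sampling with a true upper bound, so they produce the distribution
(\ref{w}). The acceptance does not depend on $\xi$, by Eq.~(\ref{rule}). Step 4 is therefore exact by Theorem~\ref{th1}.
The cross section is linear in the target spin, so it has the form $f_0+f_1\cos\psi+f_2\sin\psi$. Its values at
$\psi$ and $\psi+\pi$ add up to a constant, which makes step 5 exact. The mean number of trials is
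$\sigma^+/\sigma$, where $\sigma^+=\sum_\cell w_\cell{\rm vol}(\cell)$.\\

{\bf Losses inside $\Omega$.} From $c\le A_i\le r_i+B\le r_i+C\sin\theta$ one gets
$1/(r_i\sin\theta)\le C(1/\sin\theta+1/r_i)$. At fixed $\nu$ and $Q^2$, $ds=2\omega P_i\,d\cos\theta/r_i$. Therefore
\[
\int\frac{ds}{\sin\theta}\le C\int_0^\pi d\theta+C\int ds\le CL .
\]
By Eq.~(\ref{gap}) the integral of $w_\cell-w$ over $\Omega$ is at most $ChL$.\\

{\bf Losses outside $\Omega$.} It suffices to bound the volume of the cells not contained in $\Omega_i$.
Squares not contained in $D$ have total area at most $Ch$, so their cells have volume at most $ChL$.
Any other such cell meets one of the surfaces $\theta=0$, $\theta=\pi$, $t=-Q^2$ or $t=t_\pm$. Each surface is a graph
$\zeta_i=Z(\nu,Q^2)$, with $Z$ smooth in $(\nu,Q^2,m^2)$. The cells which meet it lie in the slab $|\zeta_i-Z|\le Ch$.

If the region is clear, or $m$ is bounded away from zero, then $ds\le C\,d\zeta_i$ on the cells and their volume is at most $Ch$.
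Otherwise use the volume of the slab,
\[
\int_{|\tau|\le Ch}d\tau\int_D\frac{d\nu\,dQ^2}{\sqrt{(Z+\tau)^2+m^2}} .
\]
On the first three surfaces $r_i\ge c$, either because $B=0$ or by Eq.~(\ref{rj}) with $r_1=r_2$. Then
$Z^2+m^2\ge c$, and the volume is at most $Ch$.

For $t=t_\pm$ and $m=0$, $Z$ equals $t_\pm-t_i$ times a positive smooth function. By Sec.~\ref{sec:model}(c) and
compactness, $D$ is covered by finitely many rectangles on each of which one of $|Z|$,
$|\partial Z/\partial\nu|$ and $|\partial Z/\partial Q^2|$ exceeds a positive constant. This remains true for small $m$.
In the first case the integrand is bounded. In the other two, $Z$ can be taken as an integration variable, and the inner integral
is at most $CL$. Altogether,
\begin{equation}
\sigma^+-\sigma\le ChL .
\label{excess}
\end{equation}

{\bf Size of the cross section.} By Fatou's lemma $\sigma$ is lower semicontinuous in $m\in[0,m_0]$. It is positive, so
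$\sigma\ge c$. It remains to show that $\sigma\ge cL$ in a peaked region.

For $m=0$, as the photon becomes collinear with lepton $i$, the product $a_i\overline{|{\cal M}|^2}$ of the BH process tends to a
positive multiple of the squared elastic amplitude. This is the standard collinear factorisation \cite{bfk}.
The Compton term in Eq.~(\ref{amp}) is bounded and does not change the limit. Thus $U>0$ at $m=0$, $\phi=0$ and
the ridge point in the definition of a peaked region. By continuity $U\ge c$ in a neighbourhood of this point, for small $m$.

In this neighbourhood $B\ge c$. Hence $a_i=r_i^2/(A_i+B)+2B\sin^2(\phi/2)$ lies between two constant multiples of
$\zeta_i^2+m^2+\phi^2$. If $|\phi|\ge\kappa m$ with a large enough constant $\kappa$, and $m$ is small, the last two terms of
Eq.~(\ref{UV}) add up in modulus to at most half of the first. So in the neighbourhood
\begin{equation}
F\ge\frac{c}{\zeta_i^2+\phi^2}\qquad\mbox{for }|\phi|\ge\kappa m .
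\label{peak}
\end{equation}
Integration gives $\sigma\ge cL$ for small $m$. For the other values of $m$, $L$ is bounded.

By Eq.~(\ref{excess}), $\sigma^+/\sigma\le1+Ch$ for clear and peaked regions, and $\sigma^+/\sigma\le1+ChL$ in all
cases. Taking $h=c\varepsilon$ or $h=c\varepsilon/L$ proves the theorem for exclusive photon production. \qed

\subsection{Mesons and dissociation}
\label{sec:other}

For mesons the proof of Lemma~\ref{lem1}(i) shows that $F$ itself is a trigonometric polynomial of degree at most
two, or three for a polarised target. Theorem~\ref{th1} holds with $n=3$ or $4$ and $\Theta=n\phi$; take
${\cal N}=z^n$ and ${\cal D}=1$ in its proof. The nodes are then equally spaced. The variable $s$ is replaced by $\cos\theta$, the
cells are cubes of side $h$, and $w=2\pi\av F\,dt/d\cos\theta$ is Lipschitz in $(\nu,Q^2,\theta)$. The estimates of
Sec.~\ref{sec:proof2} hold with $L=1$.

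For dissociation, note that the proofs use the model only through the products $JJ^*$, $JH^*$ and $HH^*$. They use the
recoil mass only through smooth kinematic functions. The bound $|t|\ge c$ and the property
$\partial t_i/\partial\nu\ne0$ remain valid. Replace $D$ by its product with the interval of $M_X$, divide this interval in
steps of $h$, and replace $3h$ by $4h$ in Eq.~(\ref{wc}). All estimates are unchanged, except that $N\le Ch^{-4}$.

\subsection{Proof of Theorem \ref{th3}}

(i) It is enough to consider small $m$. Near the point used for Eq.~(\ref{peak}), write the ridge as
$x_3=Y(x_1,x_2)$. The function $Y$ is analytic, and neither of its partial derivatives vanishes identically. For $x_3=t$
this is seen from Eq.~(\ref{ridge}). For $x_3=t'$ it follows because $t_i$ is rational in $x_1$ and $x_2$, whereas
$t_0$ contains $\sqrt{\nu^2+Q^2}$ with a non-zero rational coefficient and is rational in neither variable.
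Choose a small rectangle $R$, independent of $m$, on which both derivatives are bounded away from zero.

Let $(x_1,x_2)\in R$, $x_3=Y+\tau$ with $|\tau|\le m$, and $\phi\in I=[\kappa m,2\kappa m]$. At such points
$|\zeta_i|\le Cm$. The Jacobian of the change of variables is bounded above and below, so Eq.~(\ref{peak}) gives $F\ge c/m^2$.

Fix $\tau$ and $\phi$. Put $n_l(\phi)=\prod_j\int g_{lj}\,dx_j$ and $n(\phi)=\sum_ln_l(\phi)$, so that $\int n\,d\phi=1$.
Below, $\int_R$ denotes the integral over $x_1$ and $x_2$ at $x_3=Y+\tau$. Any two of the three variables can serve as coordinates
on this surface, with a bounded Jacobian. H\"older's inequality thus gives the Young-type bound
\[
\int_R(g_{l1}g_{l2}g_{l3})^{2/3}\le
\left(\int_Rg_{l1}g_{l2}\int_Rg_{l1}g_{l3}\int_Rg_{l2}g_{l3}\right)^{1/3}\le C\,n_l^{2/3}.
\]
The power $2/3$ is subadditive and concave, so
\[
\int_RG^{2/3}\le C\sum_ln_l^{2/3}\le C\,N^{1/3}\,n(\phi)^{2/3}.
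\]
H\"older's inequality also gives ${\rm area}(R)\le(\int_RG^{2/3})^{3/5}(\int_RG^{-1})^{2/5}$. Consequently
\[
\int_RG^{-1}\ge\frac{c}{\sqrt N\,n(\phi)} .
\]
By the Cauchy-Schwarz inequality $\int_Id\phi/n\ge(\kappa m)^2$. Integration over $\tau$ and $\phi$ then yields
\[
\int\frac{F^2}{G}\ge\frac{c}{m^4}\cdot2m\cdot\frac{(\kappa m)^2}{\sqrt N}\ge\frac{c}{m\sqrt N}.
\]
Together with $\sigma\le CL$ this proves (i).

(ii) In this part the constants may depend on $m$. Take a cube around the given point in which all four derivatives exceed $c$ in
modulus. A box of the envelope meets the cube in a box with sides $d_1,\dots,d_4$ and volume $v$. There the envelope is at least the
maximum of $F$. Its excess over $F$ therefore integrates to at least
$\frac c2\,v\,(d_1+\dots+d_4)\ge2c\,v^{5/4}$. The volumes $v$ add up to that of the cube. By convexity the total excess is at
least $cN^{-1/4}$. It must not exceed $\varepsilon\sigma$, which proves (ii). \qed

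\appendix
\section{Example of a kinematic region}

The sample steering file of Ref.~\cite{hepgen} has a muon beam with $E=160$, and the ranges $5\le\nu\le155$,
$0.5\le Q^2\le80$ and $0.005\le t'\le1$. For $m=m_\mu$, Eq.~(\ref{kt}) gives $k_T>0$ in the whole rectangle: the right-hand side
decreases with $\nu$, and its sign is that of a concave function of $Q^2$ which is positive at both corners with $\nu=155$.
After adding any cut $W\ge W_{\min}>M$, the rectangle becomes an admissible polygon $D$.

At $\nu=120$ and $Q^2=2$, that is at $y=0.75$, Eq.~(\ref{ridge}) gives $t_1\simeq-0.50$. The first ridge thus passes through
the interior of the region. On the ridge the factor $1/a_1$ has a half-width in $\phi$ of about $m/k_T$, with
$k_T\simeq0.94$. This is about $0.11$ for muons and $5\times10^{-4}$ for electrons.

The point $y=0.75$, $Q^2=2$, $t\simeq-0.5$ also lies in the range generated for the EIC in Ref.~\cite{eic}. The interval
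$|\phi|<0.03$ omitted there contains the core of this peak. The algorithm of Sec.~\ref{sec:out} generates it with unit weights.

\end{document}
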